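\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAb}{\overline{\mathcal A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Analyticity of CR mappings]{A short proof of the analyticity of CR
mappings between nonminimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a real-analytic hypersurface $M\subset\bC^{n+1}$ contains a
connected complex hypersurface $E$ along which its Levi form vanishes to order
one. Ebenfelt proved that a smooth CR mapping from $M$ into a weakly essential
real-analytic hypersurface of $\bC^{n+1}$ extends holomorphically near $E$,
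provided that it is finite on $E$ and does not send a neighborhood of $E$ into
the image of $E$. In $\bC^2$, weak essentiality need not be assumed. We give a
short proof of these results.

The main step is to divide the transversal component of the mapping by a power
of the defining function of $E$. After this division, the implicit function
theorem yields a reflection identity at generic points of $E$ itself. One
induction turns the identity into a singular ordinary differential equation,
and the contraction principle gives analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $M'$ be real-analytic hypersurfaces in $\bC^{n+1}$. The vector
fields of type $(0,1)$ tangent to $M$ are its \emph{CR vector fields}, and a
smooth mapping $f\colon M\to M'$ is \emph{CR} when they annihilate its
components. Smooth always means $C^\infty$, and \cite{BER} is our reference for
standard material. The question considered here is whether $f$ must be the
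restriction of a holomorphic mapping.

When $M$ contains no complex hypersurface, this is the subject of the classical
reflection principles; see \cite{P}, \cite{Le}, \cite{BJT}. When $M$ does
contain a complex hypersurface $E$, CR functions need not extend to either side
of $M$. Mappings which are assumed to extend to one side were treated in
\cite{Me}, \cite{EH}, \cite{HMM}. Without that assumption, even a smooth CR
diffeomorphism between Levi nonflat hypersurfaces in $\bC^2$ can fail to be
analytic \cite{KL}. Ebenfelt \cite{E3} obtained a positive answer when the Levi
form of $M$ vanishes along $E$ to the lowest possible order, and our purpose is
to give a simpler proof of his theorem.

To formulate it, take \emph{normal coordinates} $(z,w)\in\bC^n\times\bC$
centered at a point $p\in E$ (\cite{BER}, Chapter IV). In these, $M$ has an
equation
\begin{equation}\label{normal}
\im w=\phi(z,\bar z,\re w),\qquad \phi(z,0,s)=\phi(0,\chi,s)=0,
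\end{equation}
and $E=\{w=0\}$. One says that $M$ is of \emph{$m$-infinite type} at $p$ if
\begin{equation}\label{type}
\phi(z,\chi,s)=s^m\psi(z,\chi,s),\qquad \psi(z,\chi,0)\not\equiv0,
\end{equation}
and of $m$-infinite type along $E$ if this is so at every $p\in E$. The integer
$m\ge1$ does not depend on the normal coordinates \cite{Me}. In two dimensions
the result reads as follows.

\begin{Thm}[{\cite[Theorem 1.1]{E3}}]\label{Main-1}
Let $M,M'\subset\bC^2$ be real-analytic hypersurfaces, with $M$ of $1$-infinite
type along a connected complex curve $E\subset M$. Let $f\colon M\to M'$ be a
smooth CR mapping such that
\begin{enumerate}
\item[(i)] $f(M)\not\subset f(E)$, where $M$ is regarded as a germ along $E$;
\item[(ii)] $f$ is nonconstant on $E$.
\end{enumerate}
Then $f$ extends holomorphically to a neighborhood of $E$ in $\bC^2$.
\end{Thm}

Explicitly, (i) means that \emph{no neighborhood of $E$ in $M$ is mapped into
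$f(E)$}. In \cite{E3} the condition is written simply as
$f(M)\not\subset f(E)$, but it is used locally at points of $E$. The next
example shows that it has to be read in this way.

\begin{Ex}\label{Ex}
Let $M'=\{\im w=|z|^2\re w\}$, $M=M'\cap\{|z|<1\}$ and $E=M\cap\{w=0\}$. The
function $e^{-1/w^2}$, extended by zero to $E$, is smooth and CR on $M$. Thus
$f=(z+e^{-1/w^2},0)$ is a smooth CR mapping into $M'$ which is the identity on
$E$ and is analytic at no point of $E$. It sends a neighborhood of $E$ into
$f(E)$, although the set $f(M)$ is larger than the disc $f(E)$.
\end{Ex}

In higher dimensions the theorem involves a nondegeneracy condition from
\cite{Me}. A hypersurface given by \eqref{normal} and \eqref{type} is
\emph{weakly essential} at $p$ if the coefficients $a_\alpha$ in
$\psi(z,\chi,0)=\sum_\alpha a_\alpha(z)\chi^\alpha$ generate an ideal of finite
codimension in $\bC\{z\}$. A holomorphic mapping will be called \emph{finite}
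if its fibers are discrete.

\begin{Thm}[{\cite[Theorem 1.4]{E3}}]\label{Main-2}
Let $M,M'\subset\bC^{n+1}$ be real-analytic hypersurfaces, with $M$ of
$1$-infinite type along a connected complex hypersurface $E\subset M$. Let
$f\colon M\to M'$ be a smooth CR mapping such that
\begin{enumerate}
\item[(i)] $f(M)\not\subset f(E)$, where $M$ is regarded as a germ along $E$;
\item[(ii)] $f|_E$ is finite.
\end{enumerate}
If $M'$ is weakly essential at $f(p)$ for some $p\in E$, then $f$ extends
holomorphically to a neighborhood of $E$ in $\bC^{n+1}$.
\end{Thm}

Two later papers are closely related. Juhlin and Lamel \cite{JL} proved a
convergence theorem for formal equivalences of hypersurfaces of $1$-infinite
type. Ebenfelt, Kossovskiy and Lamel \cite{EKL} proved the analyticity of
smooth CR diffeomorphisms for the larger class of Fuchsian type hypersurfaces
in $\bC^2$, by means of the differential equations of the Segre varieties.
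Their theorem does not cover noninvertible mappings or higher dimensions.

We keep the outline of \cite{E3}: find a singular differential equation at one
point of $E$, deduce analyticity there, and propagate along $E$ by the theorem
of Hanges and Treves. The first two steps become much shorter. In \cite{E3} the
equation is derived for the tangent mapping, using higher order Levi tensors,
adapted frames, and the reflection identities and commutator calculus of
\cite{E2}. It is then analyzed by theorems of Malmquist and Dulac and a Baire
category argument. None of this is needed below. We write $f=(F,w^kg)$ and take
$(F,g)$ as the unknown. Cancelling $w^k$ from the equation of $M'$ removes its
degeneracy along $E$, so that $(F,g)$ can be solved for directly. Apart from
textbook facts, the only result we quote is the Hanges--Treves theorem, which
concerns arbitrary CR functions and is also used in \cite{E3}.

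\section{A singular system for the divided mapping}

Let $M$, $E$, $M'$, $f$ be as in Theorem \ref{Main-2}, with (i) and (ii) in
force but without the assumption of weak essentiality. Fix any $p\in E$. Choose
normal coordinates $(z,w)$ at $p$ and $(z',w')$ at $f(p)$, and write $f=(F,G)$
accordingly. Objects attached to $M'$ carry a prime. We use $(z,s)$, with
$s=\re w$, as coordinates on $M$. They range over $B\times I$, where $B$ is a
small ball and $I$ a small interval, and we identify $B$ with
$B\times\{0\}\subset E$. The following statement contains the CR geometry of
the proof.

\begin{Thm}\label{tech}
In this situation the following hold.
\begin{enumerate}
\item[(a)] $M'$ is of $1$-infinite type at $f(p)$, and $G=w^kg$ for an integer
$k\geq1$ and a smooth CR function $g$ with $g|_B\not\equiv0$.
\item[(b)] Suppose that $M'$ is weakly essential at $f(p)$. Then near some
point $p_0=(z_0,0)\in B$ there is a smooth vector valued function $U$ on $M$,
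whose components include those of $h:=(F,g)$, such that
\begin{equation}\label{system}
s\,\partial_sU=R(z,\bar z,s,U),
\end{equation}
with $R$ holomorphic near $(z_0,\bar z_0,0,U(p_0))$.
\end{enumerate}
\end{Thm}

This takes the place of \cite[Theorem 2.1]{E3}, a statement for all $m$ which
we neither use nor reprove. Several ingredients of our argument have
precedents. Infinite order vanishing of mappings into nonminimal hypersurfaces
is studied in \cite{E1}, and the order of the transversal component of a formal
mapping in \cite{Me}, \cite{LM}. The assertion about the type of $M'$ is
remarked without proof in \cite{E3}. Differentiating the equation of $M'$ along
CR vector fields is the classical reflection method. The idea of reflecting
twice and recovering the missing direction from a commutator comes from the
theory of complete systems \cite{Han}, \cite{Hay}, \cite{E2}; see also
\cite{EL}, \cite{KZ}. What we add is that, once $f$ is replaced by $h$, these
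methods work on $E$ in their most elementary form.

\section{Preliminaries}

We shall use the propagation theorem in the following form.

\begin{Thm}[Hanges--Treves \cite{HT}]\label{HT}
Let $u$ be a smooth CR function on a real-analytic hypersurface
$M\subset\bC^{n+1}$, and let $E\subset M$ be a connected complex submanifold.
If $u$ extends holomorphically to a neighborhood in $\bC^{n+1}$ of one point of
$E$, then it does so at every point of $E$.
\end{Thm}

We also recall that a finite holomorphic germ $(\bC^n,0)\to(\bC^N,0)$ has
generic rank $n$, and is open if $N=n$.

Consider first the source, where $\phi=s\psi$ and $w=s(1+i\psi)$. Put
\[
X_0=s\partial_s,\qquad
L_j=\partial_{\bar z_j}-\frac{i\psi_{\bar z_j}}{1+i\phi_s}\,X_0,\qquad
X_j=\overline{L_j}\qquad(1\le j\le n).
\]
The $L_j$ form a basis of the CR vector fields. All these fields are tangent to
$E$, and CR functions are holomorphic on $E$. If a smooth CR function $u$
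vanishes to order at least $j$ along $E$, then $u/w^j$ is smooth by Taylor's
formula, and CR by continuity.

The commutator of any two of the fields above is a real-analytic multiple of
$X_0$. For $1\le \mu,j\le n$, the coefficient of $X_0$ in $[L_\mu,X_j]$
restricts on $B$ to
\[
\partial_{\bar z_\mu}\partial_{z_j}
\log\frac{1+i\psi(z,\bar z,0)}{1-i\psi(z,\bar z,0)}.
\]
The logarithm is not identically zero, and by \eqref{normal} its Taylor series
has only mixed terms. So one of these derivatives is not identically zero.
After renumbering the $z_j$, we may fix $L\in\{L_1,\dots,L_n\}$ with
\begin{equation}\label{comm}
[L,X_j]=c_jX_0\quad(0\le j\le n),\qquad c_n|_B\not\equiv0.
\end{equation}

Now consider the target. Solving its equation for $\bar w'$ gives
$\bar w'=Q(z',\bar z',w')$, where $Q$ is holomorphic and
$Q(0,\chi,w')=Q(z',0,w')=w'$. Let $F_0,G_0$ be the restrictions of $F,G$ to
$B$. By complexification,
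$\bar G_0(\chi)=Q(F_0(z),\bar F_0(\chi),G_0(z))$, and setting $z=0$ gives
$G_0\equiv0$. By (ii), $F_0$ is therefore finite. Hence $F_0$ is open and its
Jacobian determinant is not identically zero. In particular $M'$ contains
$\{w'=0\}$ near the origin, so $Q=w'\Theta$ with $\Theta$ holomorphic. The
inclusion $f(M)\subset M'$ now reads
\begin{equation}\label{basic}
\bar G=G\,\Theta(F,\bar F,G).
\end{equation}
We have $\Theta(z',0,w')=1$. Comparing the terms linear in $w'$ in
$w'-Q=2i\phi'(z',\chi,(w'+Q)/2)$, we also find
\begin{equation}\label{Theta}
\Theta(z',\chi,0)=\frac{1-i\phi'_s(z',\chi,0)}{1+i\phi'_s(z',\chi,0)}.
\end{equation}
We take $B\times I$ so small that the smooth function
$\theta:=\Theta(F,\bar F,G)$ has no zeros.

\section{Proof of Theorem \ref{tech}}

\begin{proof}[Proof of {\rm(a)}]
We first check that $G$ does not vanish identically near any point of $B$. Say
that $f$ \emph{collapses} at $q\in E$ if, for each neighborhood $V$ of $q$ in
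$E$, some neighborhood of $q$ in $M$ is mapped into $f(V)$. Since $F_0$ is
open, for $q\in B$ this means that $G\equiv0$ near $q$. If that happens at one
point of $B$, then $G$ is real-analytic near $B$ by Theorem \ref{HT}, and so it
happens at every point of $B$. As $p\in E$ was arbitrary, the set where $f$
collapses is open and closed in $E$. By (i) it is empty.

Next, apply $X_n$ to \eqref{basic}. Since $X_n\bar G=0$, we get
$X_nG=-G\,X_n\theta/\theta$. Applying $L$, and using $LG=0$ and \eqref{comm},
we obtain
\begin{equation}\label{Euler}
c_n\,s\,\partial_sG=b\,G,\qquad b:=-L(X_n\theta/\theta).
\end{equation}
Near a point of $B$ where $c_n\neq0$, this gives $|s\partial_sG|\le C|G|$.
Gronwall's inequality then yields $|G(z,ts)|\ge t^C|G(z,s)|$ for $0<t\le1$. We
can choose $(z,s)$ here with $G(z,s)\ne0$, so $G$ does not vanish to infinite
order along $B$. Let $k\geq 1$ be the least integer with
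$\partial_s^kG|_B\not\equiv0$. Then $g=G/w^k$ is smooth and CR, and $g|_B$ is
holomorphic and not identically zero.

Finally, dividing \eqref{Euler} by $s^k$ and setting $s=0$ gives $b=kc_n$ on
$B$. Thus $b|_B\not\equiv0$, and $\theta$ is not constant on $B$. By
\eqref{Theta}, $\phi'_s(z',\chi,0)\not\equiv0$, which says that $M'$ is of
$1$-infinite type at $f(p)$.
\end{proof}

For (b), we begin by choosing $p_0$. Write
$\Theta_\alpha=\partial_\chi^\alpha\Theta$. By (a) and \eqref{Theta},
$\Theta(z',\chi,0)-1$ is a unit times $\psi'(z',\chi,0)$. Hence the functions
$\Theta_\alpha(z',0,0)$, $\alpha\neq0$, generate the same ideal as the
$a'_\alpha(z')$. By weak essentiality, finitely many of them define a finite
germ. So there are $\alpha^1,\dots,\alpha^n$ for which the Jacobian determinant
of the functions $\Theta_{\alpha^j}(z',0,0)$ is not identically zero. Set
$\alpha^0=0$, $\ell=\max_j|\alpha^j|$, and
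\[
\Delta(z',\chi)=\det\big(\Theta_{\alpha^j},\ \partial_{z'_1}\Theta_{\alpha^j},
\ \dots,\ \partial_{z'_n}\Theta_{\alpha^j}\big)_{0\le j\le n}(z',\chi,0).
\]
For $\chi=0$ the row $j=0$ is $(1,0,\dots,0)$, so $\Delta\not\equiv0$. Since
$F_0$ is open, $\Delta(F,\bar F)|_B\not\equiv0$. Thus
\begin{equation}\label{generic}
c_n,\qquad g,\qquad \det(\partial F/\partial z),\qquad \Delta(F,\bar F)
\end{equation}
restrict to real-analytic functions on $B$, none of them identically zero. Fix
$p_0\in B$ at which all four are nonzero. In the rest of this section,
functions are germs at $p_0$.

For $\gamma=(\gamma_0,\dots,\gamma_n)\in\bZ_+^{n+1}$, put
$h_\gamma=X_0^{\gamma_0}X_1^{\gamma_1}\cdots X_n^{\gamma_n}h$. Let $\cA_r$ be
the ring of germs of the form
\[
\Phi\big(z,\bar z,s,(h_\gamma)_{|\gamma|\le r}\big),
\]
with $\Phi$ holomorphic near the value of its arguments at $p_0$. Let $\cAb_r$
consist of their complex conjugates. Both rings contain the real-analytic germs
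and are closed under substitution into holomorphic functions. A vector is said
to belong to such a ring if its components do.

Let $e_0,\dots,e_n$ be the standard basis of $\bZ^{n+1}$. Since $Lh=0$ and all
commutators are real-analytic multiples of $X_0$, we have
\begin{equation}\label{Leibniz}
X_jh_\gamma=h_{\gamma+e_j}+\cdots,\qquad
Lh_\gamma=\sum_{j=0}^n\gamma_jc_j\,h_{\gamma-e_j+e_0}+\cdots.
\end{equation}
The dots stand for linear combinations, with real-analytic coefficients, of
$h_\beta$ of lower order than the terms displayed on the right. The second
formula holds for each $L_\mu$, with its own coefficients $c_j$. By the chain
rule,
\begin{equation}\label{stable}
X_0\cA_r\subset\cA_{r+1},\qquad L_\mu\cA_r\subset\cA_r\quad(1\le\mu\le n).
\end{equation}
Here is the reflection identity.

\begin{Lem}\label{reflection}
$h\in\cAb_\ell$.
\end{Lem}

\begin{proof}
Dividing \eqref{basic} by $w^k$ gives
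\begin{equation}\label{divided}
g\,\Theta(F,\bar F,w^kg)=(\bar w/w)^k\,\bar g.
\end{equation}
The right side lies in $\cAb_0$, because $\bar w/w=(1-i\psi)/(1+i\psi)$ is
real-analytic on $M$. The matrix $(L_\mu\bar F_j)$ has entries in $\cAb_1$ and
is invertible at $p_0$ by \eqref{generic}. So there are linear combinations
$\Lambda_1,\dots,\Lambda_n$ of $L_1,\dots,L_n$, with coefficients in $\cAb_1$,
such that $\Lambda_\mu\bar F_j=\delta_{\mu j}$. They annihilate $F$, $g$ and
$w$. By the conjugate of the first formula in \eqref{Leibniz}, they map
$\cAb_r$ into $\cAb_{r+1}$. Applying them repeatedly to \eqref{divided}, we
find
\[
v_j:=g\,\Theta_{\alpha^j}(F,\bar F,w^kg)\in\cAb_\ell\qquad(0\le j\le n).
\]
Regard these as $n+1$ holomorphic equations for $(g,F)$, with $\bar F$, $w$
and $v=(v_0,\dots,v_n)$ as independent parameters. At $p_0$ we have $w=0$, so
their Jacobian determinant there is $g^n\Delta(F,\bar F)\neq0$. By the implicit
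function theorem, $h$ is a holomorphic function of $(\bar F,w,v)$, and all of
these lie in $\cAb_\ell$.
\end{proof}

\begin{Lem}\label{closure}
$\cA_{2\ell+1}=\cA_{2\ell}$.
\end{Lem}

\begin{proof}
By Lemma \ref{reflection}, $\bar h\in\cA_\ell$. Hence, by \eqref{stable},
\[
\overline{h_\gamma}=X_0^{\gamma_0}L_1^{\gamma_1}\cdots L_n^{\gamma_n}\bar h
\in\cA_{\ell+\gamma_0}\qquad\text{for all }\gamma.
\]
Taking $|\gamma|\le\ell$ shows that $\cAb_\ell\subset\cA_{2\ell}$. Taking
$\gamma_0=0$ and conjugating then shows that $h_\gamma\in\cA_{2\ell}$ whenever
$\gamma_0=0$.

Suppose that $h_\gamma\notin\cA_{2\ell}$ for some $\gamma$ with
$|\gamma|=2\ell+1$, and choose such a $\gamma$ with $\gamma_n$ maximal. Then
$\gamma_0>0$, and we may set $\beta=\gamma-e_0+e_n$. By maximality
$h_\beta\in\cA_{2\ell}$, and therefore $Lh_\beta\in\cA_{2\ell}$. By
\eqref{Leibniz},
\[
\sum_{j=0}^n\beta_jc_j\,h_{\gamma+e_n-e_j}\in\cA_{2\ell}.
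\]
The terms with $j<n$ lie in $\cA_{2\ell}$, again by maximality. The remaining
term is $(\gamma_n+1)c_nh_\gamma$. As $c_n(p_0)\ne0$, we get
$h_\gamma\in\cA_{2\ell}$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Take $U=(h_\gamma)_{|\gamma|\le2\ell}$. Then
$s\partial_sU=X_0U\in\cA_{2\ell+1}=\cA_{2\ell}$, which is \eqref{system}.
\end{proof}

\section{Proofs of Theorems \ref{Main-1} and \ref{Main-2}}

For fixed $z$, \eqref{system} is a Briot--Bouquet system. Smooth solutions of
such systems are known to be analytic (\cite[Theorem 5.1]{E3},
\cite[Proposition 5.1]{EKL}). We include a proof by a standard fixed point
argument (compare \cite[Appendix A.2]{SWZ} for a scalar version), which also
gives uniformity in the parameter.

\begin{Lem}\label{BB}
Let $U(x,s)$ be a smooth $\bC^N$-valued function near
$(x_0,0)\in\bR^d\times\bR$ satisfying $s\partial_sU=R(x,s,U)$, where $R$ is
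holomorphic near $(x_0,0,U(x_0,0))$. Then, for $x$ near $x_0$, the functions
$U(x,\cdot)$ extend holomorphically to a common disc $|s|<\delta$ and are
uniformly bounded there.
\end{Lem}

\begin{proof}
Fix a small polydisc $\Omega$ about $(x_0,0,U(x_0,0))$ on which $R$ is bounded
and has Lipschitz constant $C$ in its last argument. Fix an integer $\nu>2C$,
and let $P(x,s)$ be the Taylor polynomial of $U$ in $s$ of degree $\nu$. We
keep $x$ near $x_0$ and $s\in\bC$ so small that $(x,s,P+v)\in\Omega$ whenever
$|v|\le|s|^\nu$. Put
\[
\rho(s,v)=R(x,s,P+v)-s\partial_sP.
\]
The function $\rho(s,0)$ is holomorphic in $s$ and uniformly bounded. By the
differential equation, it vanishes to order at least $\nu+1$ at $s=0$. The
Schwarz lemma and Taylor's formula give a constant $K$, independent of $x$,
with
\[
|\rho(s,0)|\le K|s|^{\nu+1}\quad(s\text{ complex}),\qquad
|U-P|\le K|s|^{\nu+1}\quad(s\text{ real}).
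\]
Choose a small $\delta\le1/(2K)$ and fix $x$. Consider the continuous functions
on $(-\delta,\delta)$, or the holomorphic functions on $|s|<\delta$, for which
$\|v\|:=\sup_{s\neq0}|v(s)|/|s|^\nu\le1$. On either of these complete metric
spaces, the operator
\[
(Tv)(s)=\int_0^1\rho\big(ts,v(ts)\big)\,\frac{dt}{t}
\]
satisfies
\[
\|T0\|\le K\delta\le\tfrac12,\qquad
\|Tv-T\tilde v\|\le\frac C\nu\,\|v-\tilde v\|\le\tfrac12\|v-\tilde v\|.
\]
So $T$ maps each space into itself and has exactly one fixed point in it. On
the interval, the fixed point is $U-P$, because
$s\partial_s(U-P)=\rho(s,U-P)$. The fixed point $v$ on the disc restricts to a
fixed point on the interval. Hence $P+v$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-2}]
Apply Theorem \ref{tech} at a point $p$ for which $M'$ is weakly essential at
$f(p)$, and then Lemma \ref{BB} with $x=(\re z,\im z)$. For $z$ near $z_0$, the
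function $h$ extends holomorphically in $s$ to a fixed disc, with a uniform
bound. The map $s\mapsto w=s(1+i\psi(z,\bar z,s))$ has a holomorphic inverse on
a disc about $0$ independent of $z$. By the Cauchy estimates, there are
$K,\varepsilon>0$ such that
\begin{equation}\label{series}
h=\sum_{j\ge0}H_j(z)\,w^j\ \text{ on $M$ near $p_0$},\qquad
|H_j(z)|\le K\varepsilon^{-j}.
\end{equation}
Each $H_j$ is holomorphic, by induction on $j$: it is the restriction to $E$ of
the smooth CR mapping $w^{-j}\big(h-\sum_{\mu<j}H_\mu(z)w^\mu\big)$. Thus
\eqref{series} extends $h$, and with it $f=(F,w^kg)$, holomorphically to a
neighborhood of $p_0$.

By Theorem \ref{HT}, $f$ extends holomorphically to a ball about each point of
$E$. Shrink each ball to one third of its radius. If two of the shrunken balls
meet, both extensions are defined on the smaller one, and they agree there
because they agree on $M$. The extensions therefore define a single holomorphic
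mapping near $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-1}]
A nonconstant holomorphic mapping of a connected curve is finite. So Theorem
\ref{tech}(a) applies, and $M'$ is of $1$-infinite type at $f(p)$ for any
$p\in E$. In one variable every nonzero ideal of $\bC\{z\}$ has finite
codimension. Hence $M'$ is weakly essential at $f(p)$, and Theorem \ref{Main-2}
gives the result.
\end{proof}

\begin{thebibliography}{HMM}

\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, \emph{Real
Submanifolds in Complex Space and Their Mappings}, Princeton University Press,
1999.

\bibitem[BJT]{BJT} M. S. Baouendi, H. Jacobowitz, F. Treves, \emph{On the
analyticity of CR mappings}, Ann. of Math. \textbf{122} (1985).

\bibitem[E1]{E1} P. Ebenfelt, \emph{On the unique continuation problem for CR
mappings into nonminimal hypersurfaces}, J. Geom. Anal. \textbf{6} (1996).

\bibitem[E2]{E2} P. Ebenfelt, \emph{Finite jet determination of holomorphic
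mappings at the boundary}, arXiv:math/0001116.

\bibitem[E3]{E3} P. Ebenfelt, \emph{On the analyticity of CR mappings between
nonminimal hypersurfaces}, arXiv:math/0009010.

\bibitem[EH]{EH} P. Ebenfelt, X. Huang, \emph{On a generalized reflection
principle in $\bC^2$}, in Complex Analysis and Geometry (Columbus, 1999), de
Gruyter, 2001.

\bibitem[EKL]{EKL} P. Ebenfelt, I. Kossovskiy, B. Lamel, \emph{Regularity of
CR-mappings between Fuchsian type hypersurfaces in $\bC^2$}, arXiv:2002.11527.

\bibitem[EL]{EL} P. Ebenfelt, B. Lamel, \emph{Finite jet determination of CR
embeddings}, arXiv:math/0206287.

\bibitem[Han]{Han} C.-K. Han, \emph{Complete differential system for the
mappings of CR manifolds of nondegenerate Levi forms}, Math. Ann. \textbf{309}
(1997).

\bibitem[HT]{HT} N. Hanges, F. Treves, \emph{Propagation of holomorphic
extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

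\bibitem[Hay]{Hay} A. Hayashimoto, \emph{On the complete system of finite order
for CR mappings and its application}, Osaka J. Math. \textbf{35} (1998).

\bibitem[HMM]{HMM} X. Huang, J. Merker, F. Meylan, \emph{Mappings between
degenerate real analytic hypersurfaces in $\bC^n$}, Contemp. Math.
\textbf{251} (2000).

\bibitem[JL]{JL} R. Juhlin, B. Lamel, \emph{On maps between nonminimal
hypersurfaces}, Math. Z. \textbf{273} (2013).

\bibitem[KZ]{KZ} S.-Y. Kim, D. Zaitsev, \emph{The equivalence and the embedding
problems for CR-structures of any codimension}, arXiv:math/0108093.

\bibitem[KL]{KL} I. Kossovskiy, B. Lamel, \emph{On the analyticity of
CR-diffeomorphisms}, arXiv:1408.6711.

\bibitem[LM]{LM} B. Lamel, N. Mir, \emph{Remarks on the rank properties of
formal CR maps}, Sci. China Ser. A \textbf{49} (2006), 1477--1490.

\bibitem[Le]{Le} H. Lewy, \emph{On the boundary behavior of holomorphic
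mappings}, Accad. Naz. Lincei \textbf{35} (1977).

\bibitem[Me]{Me} F. Meylan, \emph{A reflection principle in complex space for a
class of hypersurfaces and mappings}, Pacific J. Math. \textbf{169} (1995).

\bibitem[P]{P} S. Pinchuk, \emph{On the analytic continuation of holomorphic
mappings}, Math. USSR Sb. \textbf{27} (1975).

\bibitem[SWZ]{SWZ} F. Shao, D. Wei, Z. Zhang, \emph{On blow-up for the
supercritical defocusing nonlinear scalar wave equation}, arXiv:2610.19757.

\end{thebibliography}

\end{document}
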